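\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak g}\nc{\kg}{\mathfrak k}\nc{\pg}{\mathfrak p}\nc{\hg}{\mathfrak h}
\nc{\mg}{\mathfrak m}\nc{\qg}{\mathfrak q}\nc{\sg}{\mathfrak s}\nc{\ag}{\mathfrak a}
\nc{\tg}{\mathfrak t}\nc{\lgo}{\mathfrak l}\nc{\ug}{\mathfrak u}\nc{\vg}{\mathfrak v}
\nc{\wg}{\mathfrak w}\nc{\eg}{\mathfrak e}\nc{\fg}{\mathfrak f}
\nc{\sog}{\mathfrak{so}}\nc{\sug}{\mathfrak{su}}\nc{\spg}{\mathfrak{sp}}
\nc{\sping}{\mathfrak{spin}}
\nc{\RR}{\mathbb R}\nc{\CC}{\mathbb C}\nc{\HH}{\mathbb H}\nc{\FF}{\mathbb F}\nc{\ZZ}{\mathbb Z}
\nc{\SO}{\mathrm{SO}}\nc{\Spe}{\mathrm{Sp}}
\nc{\la}{\langle}\nc{\ra}{\rangle}\nc{\mca}{\mathcal M}\nc{\gB}{g_{\mathrm B}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}\DeclareMathOperator{\Sc}{Sc}
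\DeclareMathOperator{\kil}{B}\DeclareMathOperator{\cas}{C}
\DeclareMathOperator{\Rea}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Casimir operators and the stability of standard Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E.~A.~Lauret and J.~Lauret determined, with one family left open, which kind of critical point of the scalar curvature the standard metric is on each space of the Wang--Ziller list. We give a short proof of their theorem. The Casimir operators of suitable subalgebras provide eigenvectors of the Hessian, and the eigenvalues can be read off from Killing forms, so no structural constant has to be evaluated. The argument also settles the open family and corrects two low-rank entries.
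\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Let $G$ be a compact connected simple Lie group and $K$ a closed connected subgroup. The negative of the Killing form $\kil_\ggo$ induces the \emph{standard} metric $\gB$ on $M^d=G/K$. This metric is Einstein whenever the isotropy representation is irreducible. The other spaces on which it is Einstein were found by Wang and Ziller \cite{WZ1}. Following their Tables IA and IB, we label them A1--A9 for $G$ classical and B1--B18 for $G$ exceptional.

On each of these spaces $\gB$ is a critical point of the scalar curvature
$$
\Sc:\mca_1^G\longrightarrow\RR,
$$
where $\mca_1^G$ is the manifold of $G$-invariant metrics with the same volume as $\gB$. The tangent space at $\gB$ consists of the invariant traceless divergence-free tensors. On it the Hessian is $\frac12(2\rho-\Delta_L)$, where $\rho$ is the Einstein constant and $\Delta_L$ is the Lichnerowicz Laplacian (see \cite[4.60, 4.64]{Bss}).

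\begin{definition}[see \cite{L}]
The metric $\gB$ is \emph{$G$-stable} if this Hessian is negative definite, \emph{$G$-neutrally stable} if its largest eigenvalue is $0$, and \emph{$G$-unstable} if it has a positive eigenvalue. The \emph{coindex} and the \emph{nullity} count the positive and the zero eigenvalues. A \emph{saddle} is a critical point which is not a local extremum.
\end{definition}

Our aim is a short proof of the following result.

\begin{theorem}\label{main}
If $G/K$ is not isotropy irreducible and $\gB$ is Einstein, then $\gB$ has the $G$-stability type and the critical point type shown in Tables \ref{t1}, \ref{t2} and \ref{t3}.
\end{theorem}

This is the main theorem of E.~A.~Lauret and J.~Lauret \cite[Theorem 1.3]{LL}, which incorporates cases from \cite{L,LW1,LW2}. Our tables contain every type asserted in theirs, except for two assertions which fail when $n=4$:
\begin{enumerate}[{\small$\bullet$}]
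\item On $\SO(8)/T^4$ (case A1b) the nullity is $9$ rather than $n-1=3$.
\item On $\SO(16)/\SO(4)\cdot\SO(4)$ (case A3a) the metric is $G$-stable, but it is not a global maximum, because $\Sc$ is unbounded above.
\end{enumerate}
The tables also say more. The family $\SO(4n^2)/\Spe(n)\cdot\Spe(n)$, excluded in \cite{LL}, is $G$-stable and a global maximum for every $n\geq2$. The spaces B2 and B9, where \cite{LL} obtains a semidefinite Hessian, are $G$-stable. These additions overlap with the computer-assisted results of Schwahn \cite{S}, who proves stability under all variations for $3\leq n\leq 9$ in that family and for most of the spaces with $G$ exceptional.

The proof in \cite{LL} starts with an estimate for the Casimir operator of $\ggo$ on $\sym(\ggo)$, which decides the exceptional spaces with small $K$. For most other spaces, it finds the structural constants, assembles from them the matrix of $\Delta_L$, and diagonalizes it. This takes spectra of Johnson graphs, and two long calculations whose details are partly omitted there \cite[\S6.1 and \S7]{LL}.

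We keep the estimate and replace the rest by one observation: up to a shift, the Hessian is a compression of the linear map which sends the projection onto any subalgebra to the Casimir operator of that subalgebra. Eigenvectors can then be written down directly. Let $\pg=\kg^\perp$ and $c=2\rho-\frac12$. For a simple or abelian subalgebra $\sg$, define $\gamma(\sg)$ by $\kil_\sg=\gamma(\sg)\kil_\ggo|_\sg$.

\begin{theorem}[see Propositions \ref{symm} and \ref{ideal}]
Assume that $\gB$ is Einstein.
\begin{enumerate}[{\rm(i)}]
\item If $\hg\supset\kg$ is a symmetric subalgebra and $\hg\cap\pg$ lies in a simple ideal $\sg$ of $\hg$, then $\Delta_L=\frac32-c-\gamma(\sg)$ on the traceless part of the projection onto $\hg\cap\pg$.
\item Let $\sigma=\frac16$ if $\ggo$ is of type $E$, and $\sigma=\frac1{N-2}$ if $\ggo=\sog(N)$ and $\kg$ is irreducible on $\RR^N$. If $\ag$ is a simple or abelian ideal of $\kg$, then $\Delta_L=1-c-\sigma+\gamma(\ag)$ on the traceless part of the Casimir operator of $\ag$ on $\pg$.
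\end{enumerate}
\end{theorem}

The same observation treats the block diagonal families A1, A2, A4 and A5 together, over $\RR$, $\CC$ and $\HH$, by means of the single identity \eqref{key}.

Several ingredients are known, and we reprove them in the form we need. The compression formula of Lemma \ref{hess} is equivalent to those in \cite[Lemma 4.1]{LL} and \cite[Lemma 3.3]{SSW}, and Corollary \ref{small} is the estimate from \cite[\S4]{LL}. Lemma \ref{quad} is the characteristic identity of the split Casimir operator (see \cite{O,MP,IK}). The curve in Lemma \ref{canon} is the canonical variation \cite[9.G]{Bss}. The numbers $\gamma(\sg)$ of symmetric subalgebras were used to study generalized Wallach spaces in \cite[\S4]{N}.

The proof uses no earlier stability result and no computer. From the literature we take the list of spaces with their embeddings and isotropy representations \cite{WZ1}, and standard facts on Dynkin indices \cite{D}, symmetric spaces and automorphisms of finite order \cite[Chapter X]{H}. The general tools are in \S\S\ref{preli}--\ref{crit}, and they are applied to the list in \S\S\ref{blocks}--\ref{flags}.

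\section{Preliminaries}\label{preli}

We equip $\ggo$ with $\la\cdot,\cdot\ra=-\kil_\ggo$, and the space $\sym(\ggo)$ of symmetric operators with $\la A,B\ra=\tr AB$. A subscript $0$ means traceless and a superscript $K$ means $K$-invariant. We write $I_\vg$ for the orthogonal projection onto a subspace $\vg$, and $X\otimes X$ for the operator $\la X,\cdot\ra X$. Operators on $\pg$ are extended by zero on $\kg$.

For an orthonormal basis $\{X_i\}$ of $\ggo$, define
$$
\cas:\sym(\ggo)\longrightarrow\sym(\ggo),\qquad \cas(A)=-\sum\ad(AX_i)\ad X_i .
$$
Then $\cas(X\otimes X)=-(\ad X)^2$ and
\begin{equation}\label{CXY}
\la\cas(X\otimes X),Y\otimes Y\ra=|[X,Y]|^2 .
\end{equation}
So $\cas$ is $G$-equivariant, self-adjoint and trace preserving, and hence $\cas(I_\ggo)=I_\ggo$. If $\hg$ is a subalgebra, then
$$
\cas_\hg:=\cas(I_\hg)
$$
is the Casimir operator of $\hg$ acting on $\ggo$.

If $\sg$ is simple or abelian, then $\cas_\sg$ acts on $\sg$ as the scalar $\gamma(\sg)$. This number is $0$ for $\sg$ abelian, and it is $h^\vee(\sg)/(j\,h^\vee(\ggo))$ for $\sg$ simple of Dynkin index $j$. The dual Coxeter number $h^\vee$ is $n$ for $\sug(n)$, $n-2$ for $\sog(n)$ with $n\geq5$, $n+1$ for $\spg(n)$, and $4,9,12,18,30$ for $\ggo_2,\fg_4,\eg_6,\eg_7,\eg_8$.

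\begin{lemma}\label{quad}
\begin{enumerate}[{\rm(i)}]
\item If $\ggo$ is $\eg_6$, $\eg_7$ or $\eg_8$, then $\cas^2-\frac16\cas=\frac{5}{3(\dim\ggo+2)}$ on $\sym_0(\ggo)$.
\item If $\ggo=\sog(N)$ and $\kg$ is irreducible on $\RR^N$, then $\cas^2-\frac1{N-2}\cas=\frac2{(N-2)^2}$ on $\sym_0(\ggo)^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The only basic invariant of $\ggo$ of degree at most $4$ is the quadratic one, so $\tr(\ad X)^4=\varepsilon|X|^4$ for some constant $\varepsilon$. With $x=\ad X$ and $y=\ad Y$, polarization gives
$$
4\tr x^2y^2+2\tr xyxy=\varepsilon\left(2|X|^2|Y|^2+4\la X,Y\ra^2\right).
$$
Since $|[X,Y]|^2=-\tr[x,y]^2=2\tr x^2y^2-2\tr xyxy$, this says that
$$
6\la\cas A,\cas B\ra-\la\cas A,B\ra=\varepsilon\left(2\tr A\tr B+4\la A,B\ra\right)
$$
for $A=X\otimes X$ and $B=Y\otimes Y$, and therefore for all $A,B\in\sym(\ggo)$. The choice $A=B=I_\ggo$ gives $\varepsilon=\frac5{2(\dim\ggo+2)}$. Now take $A$ traceless.

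(ii) Let $A=\sum a_iX_i\otimes X_i\in\sym_0(\ggo)^K$. The $N\times N$ matrix $\sum a_iX_i^2$ is symmetric, traceless and commutes with $\kg$, so it vanishes. Thus $\cas(A)Y=2\sum a_iX_iYX_i$. Identify $A$ with the $4$-tensor $A_{rsuv}=\sum a_i(X_i)_{rs}(X_i)_{uv}$, so that $(AY)_{rs}=(N-2)\sum_{u,v} A_{rsuv}Y_{uv}$. Antisymmetrizing in $u,v$, we get
$$
(\cas(A)Y)_{rs}=2\sum_{u,v}A_{ruvs}Y_{uv}=\sum_{u,v}(A_{ruvs}+A_{rvsu})Y_{uv}.
$$
Hence $(N-2)\cas=z+z^2$ on the $\cas$-invariant space $\sym_0(\ggo)^K$, where $z$ permutes the last three indices cyclically. As $z^3=1$, we have $(z+z^2)^2=(z+z^2)+2$.
\end{proof}

\section{Standard Einstein metrics}\label{standard}

\subsection{Einstein constant}
The metric $\gB$ is Einstein if and only if $\cas_\kg|_\pg=cI_\pg$ for some $c$, and then $2\rho=c+\frac12$ (see \cite[Corollary 1.7]{WZ1}). We assume this from now on. Let $\kg=\bigoplus\kg_i$ with each ideal $\kg_i$ simple or abelian. Since $\tr\cas_\kg=\dim\kg$,
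\begin{equation}\label{c}
c=\frac1d\sum\,(1-\gamma(\kg_i))\dim\kg_i\ \leq\ \frac{\dim\kg}{d}.
\end{equation}
This gives the column $c$ in Tables \ref{t2} and \ref{t3}. In Table \ref{t2}, the numbers $\gamma(\kg_i)$ come from comparing trace forms. In Table \ref{t3}, all the Dynkin indices are $1$, except for the following: $2$ for $\sog(6)$ in B4 and in cases B5, B9, B10, B16; $3$ in B17; $4$ in B2 and B13; and $12$ in B8.

\subsection{The Hessian}
The elements of $\mca_1^G$ are the metrics $\la e^{A}\cdot,\cdot\ra$ with $A\in\sym_0(\pg)^K$. Fix such an $A$ and an orthonormal basis $\{X_i\}$ of $\pg$ with $AX_i=a_iX_i$. The numbers $f_{ijk}=\la[X_i,X_j],X_k\ra^2$ are symmetric in their indices. By \cite[7.39]{Bss}, the scalar curvature of $\la e^{tA}\cdot,\cdot\ra$ is
\begin{equation}\label{S}
S_A(t)=\tfrac12\sum_i e^{-ta_i}-\tfrac14\sum_{i,j,k}f_{ijk}\,e^{t(a_k-a_i-a_j)} .
\end{equation}
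The operator $\ad X_i$ has squared norm $1$. Its block $\kg\to\kg$ vanishes, and each of its blocks $\kg\to\pg$ and $\pg\to\kg$ has squared norm $\la\cas_\kg X_i,X_i\ra$. Therefore
\begin{equation}\label{sum}
\sum_j|[X_i,X_j]_\kg|^2=c,\qquad \sum_{j,k}f_{ijk}=1-2c .
\end{equation}
For a symmetric decomposition $\ggo=\hg\oplus\qg$ the block $\qg\to\qg$ also vanishes, so the same count gives $\cas_\hg|_\qg=\frac12I_\qg$.

Consider the self-adjoint operator
$$
T:\sym(\pg)^K\longrightarrow\sym(\pg)^K,\qquad TA=I_\pg\cas(A)I_\pg .
$$
Since $TI_\pg=(1-c)I_\pg$, it acts on $W:=\sym(\pg)^K/\RR I_\pg\simeq\sym_0(\pg)^K$. We denote equality in $W$ by $\equiv$.

\begin{lemma}\label{hess}
$2S_A''(0)=\la TA,A\ra+(2c-\frac12)|A|^2$ for all $A\in\sym_0(\pg)^K$.
\end{lemma}

\begin{proof}
Set $Q=\sum f_{ijk}a_ia_j$. By \eqref{S} and \eqref{sum},
$$
2S_A''(0)=|A|^2-\tfrac12\left(3(1-2c)|A|^2-2Q\right)=Q+(3c-\tfrac12)|A|^2 .
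$$
The eigenspaces of $A$ are $K$-invariant, so $[X_i,X_j]_\kg=0$ unless $a_i=a_j$. Thus \eqref{CXY} and \eqref{sum} give $\la TA,A\ra=\sum a_ia_j|[X_i,X_j]|^2=Q+c|A|^2$.
\end{proof}

An eigenvalue $\mu$ of $T$ on $W$ therefore corresponds to the eigenvalue $\lambda=1-c-\mu$ of $\Delta_L$, and the Hessian has the sign of
\begin{equation}\label{sign}
2\rho-\lambda=\mu+2c-\tfrac12
\end{equation}
on its eigenspace. The next lemma takes care of the degenerate cases. Its second part is known from \cite[Theorem 2.2]{WZ2}. We write $[\ug\vg\wg]$ for the sum of the $f_{ijk}$ with $X_i\in\ug$, $X_j\in\vg$ and $X_k\in\wg$.

\begin{lemma}\label{canon}
Let $0\neq\kg\subsetneq\hg\subsetneq\ggo$ be subalgebras, and set $\mg=\hg\cap\pg$ and $\qg=\hg^\perp$.
\begin{enumerate}[{\rm(i)}]
\item If the Hessian vanishes on the class of $I_\mg\equiv-I_\qg$, then $\gB$ is a saddle.
\item $\Sc$ is unbounded above on $\mca_1^G$.
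\end{enumerate}
\end{lemma}

\begin{proof}
Take $A=aI_\mg-bI_\qg$, where $a=\dim\qg$ and $b=\dim\mg$. Since $[\mg\mg\qg]=0$, formula \eqref{S} becomes
$$
S_A(t)=\alpha_1e^{-at}+\alpha_2e^{bt}+\alpha_3e^{(a+2b)t},\qquad
\alpha_1=\tfrac b2-\tfrac14[\mg\mg\mg]-\tfrac12[\mg\qg\qg].
$$
By \eqref{sum}, $\alpha_1\geq bc>0$, so $S_A(t)\to\infty$ as $t\to-\infty$. The three exponents are distinct and nonzero, so by Vandermonde's determinant $S_A'(0)$, $S_A''(0)$ and $S_A'''(0)$ cannot all vanish. In (i) the first two do vanish, so $t=0$ is not a local extremum.
\end{proof}

\begin{table}
{\small\renewcommand{\arraystretch}{1.45}
$$
\begin{array}{c|c|c|l}
\text{No.}&\ggo/\kg&\text{Condition}&\text{Type}\\ \hline\hline
\text{A1a}&\sug(n)/\tg&n=3&G\text{-unstable, local minimum}\\
&&n=4&G\text{-unstable, coindex 3, nullity 2, saddle}\\
&&n\geq5&G\text{-unstable, coindex $n-1$, saddle}\\ \hline
\text{A1b}&\sog(2n)/\tg&n=3&G\text{-unstable, coindex 3, nullity 2, saddle}\\
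&&n=4&G\text{-neutrally stable, nullity 9, saddle}\\
&&n\geq5&G\text{-neutrally stable, nullity $n-1$, saddle}\\ \hline
\text{A2a}&\sug(nk)/\sg(n\cdot\ug(k))&k\geq2,\ n\geq3&G\text{-unstable, coindex}\geq n-1\\
\text{A2b}&\spg(nk)/n\cdot\spg(k)&k\geq1,\ n\geq3&G\text{-unstable, coindex}\geq n-1\\
\text{A2c}&\sog(nk)/n\cdot\sog(k)&k\geq3,\ n\geq3&G\text{-unstable, coindex}\geq n-1\\ \hline
\text{A4}&\sog(\dim\kg)/\kg_1\oplus\dots\oplus\kg_l&l\geq2&G\text{-unstable, coindex $l-1$, saddle}\\ \hline
\text{A5}&\sog(N)/\kg_1\oplus\dots\oplus\kg_l&l\geq2&G\text{-unstable, coindex}\geq l-1\\ \hline\hline
\end{array}
$$}
\caption{The block diagonal families (see \S\ref{blocks} and \S\ref{so2n}). Here $\tg$ is a maximal abelian subalgebra.}\label{t1}
\end{table}

\begin{table}
{\footnotesize\renewcommand{\arraystretch}{1.9}\setlength{\arraycolsep}{3pt}
$$
\begin{array}{c|c|c|c|c|c|c|c}
\text{No.}&\ggo/\kg&\gamma(\kg_i)&c&\sg&\mu&\text{Type}&\text{Ref.}\\ \hline\hline
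\text{A3a}&\frac{\sog(n^2)}{2\cdot\sog(n)},\ n\geq3&\frac{n-2}{n(n^2-2)}&\frac{2n-2}{n(n^2-2)}&&\frac{2}{n(n^2-2)}&\text{max}^*&\S\ref{idl}\\
\text{A3b}&\frac{\sog(4n^2)}{2\cdot\spg(n)},\ n\geq2&\frac{n+1}{n(4n^2-2)}&\frac{2n+1}{n(4n^2-2)}&&\frac{-1}{n(4n^2-2)}&\text{max}^*&\S\ref{idl}\\
\text{A6}&\frac{\sug(N)}{\sug(p)\oplus\sug(q)\oplus\ug(l)}&\frac p{qN},\frac q{pN},\frac lN,0&\frac{p^2+q^2}{pqN}&\sug(pq)&\frac{pq}N-\frac12&\text{min}&\S\ref{two}\\
\text{A7a}&\frac{\spg(3n-1)}{\spg(n)\oplus\ug(2n-1)},\ n\geq1&\frac{n+1}{3n},\frac{2n-1}{6n},0&\frac13&\spg(2n-1)&\frac16&\text{min}&\S\ref{two}\\
\text{A7b}&\frac{\sog(3n+2)}{\sog(n)\oplus\ug(n+1)},\ n\geq3&\frac{n-2}{3n},\frac{n+1}{3n},0&\frac13&\sog(2n+2)&\frac16&\text{min}&\S\ref{two}\\
\text{A8}&\frac{\sog(26)}{\spg(1)\oplus\spg(5)\oplus\sog(6)}&\frac1{60},\frac14,\frac16&\frac9{40}&\sog(20)&\frac14&\text{min}&\S\ref{two}\\
\text{A9}&\frac{\sog(8)}{\ggo_2}&\frac23&\frac13&\sog(7)&\frac13\,[2]&\text{min}&\S\ref{equiv}\\ \hline\hline
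\end{array}
$$}
\caption{The other spaces with $\ggo$ classical. In A6, $N=pq+l$, $pql=p^2+q^2+1$ and $p,q\geq2$. Type `max' means $G$-stable and a local maximum, and `min' means $G$-unstable and a local minimum. A star marks a global maximum, except for A3a with $n=4$. The column $\sg$ refers to Proposition \ref{symm}. The column $\mu$ is the spectrum of $T$ on $W$, with multiplicities greater than one in brackets.}\label{t2}
\end{table}

\begin{table}
{\footnotesize\renewcommand{\arraystretch}{1.6}\setlength{\arraycolsep}{3pt}
$$
\begin{array}{c|c|c|c|c|c|c|c|c}
\text{No.}&\ggo/\kg&\gamma(\kg_i)&c&\sg&\mu&\lambda&\text{Type}&\text{Ref.}\\ \hline\hline
\text{B1}&\fg_4/\sping(8)&\frac23&\frac7{18}&\sog(9)&\frac5{18}\,[2]&\frac13&\text{min}&\S\ref{wall}\\
\text{B2}&\eg_6/3\cdot\sog(3)&\frac1{24}&\frac18&\spg(4)&\frac18\,[2],\ -\frac1{12}\,[3]&\frac34,\frac{23}{24}&\text{max}&\S\ref{equiv}\\
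\text{B3}&\eg_6/\sping(8)\oplus\RR^2&\frac12,0&\frac13&\sog(10)&\frac16\,[2]&\frac12&\text{min}&\S\ref{wall}\\
\text{B4}&\eg_6/\sug(2)\oplus\sog(6)&\frac16,\frac16&\frac14&\sug(6)&0&\frac34&\text{saddle}&\S\ref{two}\\
\text{B5}&\eg_7/\sog(8)&\frac16&\frac29&\sug(8)&-\frac1{18}\,[2]&\frac56&\text{max}&\S\ref{wall}\\
\text{B6}&\eg_7/\sping(8)\oplus3\cdot\sug(2)&\frac13,\frac19&\frac5{18}&\sog(12)&\frac1{18}\,[2]&\frac23&\text{min}&\S\ref{wall}\\
\text{B7}&\eg_7/7\cdot\sug(2)&\frac19&\frac16&&\frac1{18}\,[6]&\frac79&\text{max}&\S\ref{idl}\\
\text{B8}&\eg_8/\sog(5)&\frac1{120}&\frac1{24}&&\leq\frac15&&\text{max}&\text{Cor.\,\ref{small}}\\
\text{B9}&\eg_8/\sog(9)&\frac7{60}&\frac3{20}&\sog(16)&-\frac1{30}\,[3]&\frac{53}{60}&\text{max}&\S\ref{equiv}\\
\text{B10}&\eg_8/\sping(9)&\frac7{60}&\frac3{20}&\sog(16)&-\frac1{30}&\frac{53}{60}&\text{max}&\S\ref{two}\\
\text{B11}&\eg_8/2\cdot\sug(5)&\frac16&\frac15&&0&\frac45&\text{max}^*&\S\ref{idl}\\
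\text{B12}&\eg_8/4\cdot\sug(3)&\frac1{10}&\frac2{15}&&\frac1{15}\,[3]&\frac45&\text{max}&\S\ref{idl}\\
\text{B13}&\eg_8/4\cdot\sog(3)&\frac1{60}&\frac1{20}&&\leq\frac15&&\text{max}&\text{Cor.\,\ref{small}}\\
\text{B14}&\eg_8/2\cdot\sping(8)&\frac15&\frac7{30}&\sog(16)&-\frac1{30}\,[2]&\frac45&\text{max}&\S\ref{wall}\\
\text{B15}&\eg_8/8\cdot\sug(2)&\frac1{15}&\frac1{10}&&\frac1{10}\,[7],\ -\frac1{30}\,[6]&\frac45,\frac{14}{15}&\text{max}&\text{Cor.\,\ref{small}}\\
\text{B16}&\eg_8/2\cdot\sog(5)&\frac1{20}&\frac1{12}&&\leq\frac15&&\text{max}&\text{Cor.\,\ref{small}}\\
\text{B17}&\eg_8/2\cdot\sug(3)&\frac1{30}&\frac1{15}&&\leq\frac15&&\text{max}&\text{Cor.\,\ref{small}}\\
\text{B18a}&\eg_6/\tg&0&\frac1{12}&&\frac16\,[20],\ -\frac1{12}\,[15]&\frac34,1&\text{max}&\text{Cor.\,\ref{small}}\\
\text{B18b}&\eg_7/\tg&0&\frac1{18}&&\frac16\,[27],\ -\frac1{18}\,[35]&\frac79,1&\text{max}&\text{Cor.\,\ref{small}}\\
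\text{B18c}&\eg_8/\tg&0&\frac1{30}&&\frac16\,[35],\ -\frac1{30}\,[84]&\frac45,1&\text{max}&\text{Cor.\,\ref{small}}\\ \hline\hline
\end{array}
$$}
\caption{The spaces with $\ggo$ exceptional, in the notation of Table \ref{t2}. Case B4 is $G$-neutrally stable. The spectra in B15 and B18 are obtained in \S\ref{spectra}.}\label{t3}
\end{table}

\section{Eigenvectors and a stability criterion}\label{crit}

\begin{proposition}\label{symm}
Let $\ggo=\hg\oplus\qg$ be a symmetric decomposition with $\kg\subset\hg$. If $\mg=\hg\cap\pg$ lies in a simple ideal $\sg$ of $\hg$, then $TI_\mg\equiv(\gamma(\sg)-\frac12)I_\mg$.
\end{proposition}

\begin{proof}
Since $I_\mg=I_\hg-I_\kg$, we have $TI_\mg=(\cas_\hg-\cas_\kg)|_\pg=\gamma(\sg)I_\mg+\frac12I_\qg-cI_\pg$.
\end{proof}

\begin{proposition}\label{ideal}
In the two situations of Lemma \ref{quad}, let $\sigma=\frac16$ and $\sigma=\frac1{N-2}$, respectively. If $\ag$ is a simple or abelian ideal of $\kg$ and $P=\cas_\ag|_\pg$, then $TP\equiv(\sigma-\gamma(\ag))P$.
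\end{proposition}

\begin{proof}
Write $\gamma=\gamma(\ag)$. Then $\cas(I_\ag)=\gamma I_\ag+P$, and so $\cas^2(I_\ag)=\gamma^2I_\ag+\gamma P+\cas(P)$. Lemma \ref{quad}, applied to the traceless part of $I_\ag$, shows that $(\cas^2-\sigma\cas)I_\ag\in\RR I_\ag+\RR I_\ggo$. Compressing to $\pg$ gives $\gamma P+TP-\sigma P\in\RR I_\pg$.
\end{proof}

Lemma \ref{quad} also yields the criterion of \cite{LL} for small $\kg$.

\begin{corollary}\label{small}
For $\ggo=\eg_6,\eg_7,\eg_8$, the metric $\gB$ is $G$-stable if $c<\frac18,\frac5{36},\frac3{20}$, respectively. This holds in cases {\rm B8, B13} and {\rm B15--B18}.
\end{corollary}

\begin{proof}
The larger root of the equation in Lemma \ref{quad}(i) is $\frac14,\frac29,\frac15$, respectively. It bounds $\cas$ on $\sym_0(\ggo)$, and hence $T$ on $\sym_0(\pg)^K$, so the first claim follows from \eqref{sign}. By \eqref{c}, $c=\frac1{12}$ in B18a and $c=\frac1{18}$ in B18b. In the other cases $\ggo=\eg_8$ and $\dim\kg\leq24$, so $c\leq\frac3{28}$.
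\end{proof}

\section{Block diagonal isotropy}\label{blocks}

We treat here the spaces of Table \ref{t1}. Let $\FF=\RR,\CC$ or $\HH$ and $\delta=\dim_\RR\FF$. For an $\FF$-subspace $V\subset\FF^N$, let $\ggo(V)$ be the Lie algebra of skew-Hermitian matrices vanishing on $V^\perp$. We take $\ggo=\ggo(\FF^N)$, with
$$
\la X,Y\ra=-\nu\Rea\tr XY,\qquad \nu=\delta(N+2)-4 .
$$
For $\FF=\CC$ this means that the center of $\ug(N)$ has been added to both $\ggo$ and $\kg$, which changes none of $\pg$, $c$ and $T$.

In every case there is an orthogonal decomposition $\FF^N=V_1\oplus\dots\oplus V_l$ such that $\kg=\kg_1\oplus\dots\oplus\kg_l$, each $\kg_i\subset\ggo(V_i)$ is irreducible on $V_i$, and
$$
\kappa:=\dim\kg_i/\dim_\FF V_i
$$
does not depend on $i$. (In this section $\kg_i$ need not be simple or abelian.) The families are as follows:
\begin{enumerate}[{\small$\bullet$}]
\item In A1 and A2, $\kg_i=\ggo(V_i)$ and $l=n\geq3$.
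\item In A5, $\FF=\RR$ and $V_i$ is the isotropy representation of an irreducible symmetric space \cite[Example 3]{WZ1}. We exclude $S^2$, which leads to A1b, and a product of two spheres, for which $G/K$ is a Grassmannian.
\item A4 is the case of A5 in which $V_i$ is the adjoint representation of a simple $\kg_i$. As in \cite[\S7]{LL}, we require $\dim\kg_i>3$; a factor $\sug(2)$ counts as the sphere $S^3$ in A5.
\end{enumerate}

We have $\pg=\bigoplus_{i\leq j}\pg_{ij}$, where $\pg_{ii}=\pg\cap\ggo(V_i)$ and, for $i\neq j$, $\pg_{ij}=\pg_{ji}$ is the whole off-diagonal block. Let $b$ be the number of nonzero blocks and let $\mathcal B\subset\sym(\pg)^K$ be the span of their projections. The operators
$$
E_i=2I_{\pg_{ii}}+\sum_{j\neq i}I_{\pg_{ij}}
$$
add up to $2I_\pg$. They are linearly independent, because $\sum s_iE_i$ acts on $\pg_{ij}$ as $s_i+s_j$, and either $l\geq3$ or some $\pg_{ii}\neq0$.

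\begin{proposition}\label{block}
The space $\mathcal B$ is $T$-invariant. On $\mathcal B/\RR I_\pg$, the number \eqref{sign} takes the values
$$
\frac{2\kappa+\delta-2}{\nu}\quad\text{with multiplicity }l-1,\qquad\quad
\frac{8\kappa-\delta N}{2\nu}\quad\text{with multiplicity }b-l .
$$
The first value is taken on the span of the $E_i$.
\end{proposition}

\begin{proof}
Suppose that $\hg\subset\ggo(V)$ is irreducible on $V$, and let $\{Y_j\}$ be an orthonormal basis of $\hg$. Then $-\sum Y_j^2$ is a real scalar on $V$, equal to $\dim\hg/(\nu\dim_\FF V)$ by taking traces. So $\cas_\hg$ acts by this scalar on the block between $V$ and $V^\perp$, and by zero on $\ggo(V^\perp)$. For $\hg=\kg_i$ the scalar is $\kappa/\nu$. Since $\sum\cas_{\kg_i}=c$ on $\pg$, we get $c=2\kappa/\nu$ and $\cas_{\kg_i}|_\pg=\frac c2E_i$.

Now let $V$ be a sum of some of the $V_i$. Let $m=\dim_\FF V$, let $E_V$ be the sum of the corresponding $E_i$, and set $J_V=I_{\pg\cap\ggo(V)}$. For $\hg=\ggo(V)$ the above scalar is $u(m)=\frac{\delta(m+1)-2}{2\nu}$. On $\pg\cap\ggo(V)$, the operator $\cas_{\ggo(V)}$ is the ratio of Killing forms
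$$
\frac{\delta(m+2)-4}{\nu}=2u(m)+\eta,\qquad\text{where }\eta=\frac{\delta-2}\nu .
$$
Thus $\cas_{\ggo(V)}|_\pg=u(m)E_V+\eta J_V$. Since $J_V=I_{\ggo(V)}-\sum_{V_i\subset V}I_{\kg_i}$, we obtain
\begin{equation}\label{key}
(T-\eta)J_V=\left(u(m)-\tfrac c2\right)E_V .
\end{equation}
The $J_V$ span $\mathcal B$. Hence $T$ preserves $\mathcal B$ and acts as $\eta$ modulo the span of the $E_i$. Moreover, $E_V=I_\pg+J_V-J_{V^\perp}$ and $E_{V^\perp}\equiv-E_V$, so \eqref{key} gives
$$
(T-\eta)E_V\equiv\left(u(m)+u(N-m)-c\right)E_V=\left(\tfrac12-c\right)E_V .
$$
The eigenvalues are therefore $\mu=\eta+\frac12-c$ and $\mu=\eta$, and it remains to substitute them in \eqref{sign}.
\end{proof}

The first value is positive unless $\FF=\RR$ and $\kappa\leq\frac12$. In A2c, $\kappa=\frac{k-1}2\geq1$. In A4 and A5, let $r$ be the rank of the $i$-th symmetric space and $x=\dim V_i-r$. Then $x\leq\dim\kg_i$, since $x$ is the dimension of a principal isotropy orbit. Also, $x$ is the number of positive restricted roots counted with multiplicity, so $x>r$ for every space other than $S^2$. Hence $\kappa\geq\frac x{x+r}>\frac12$. We conclude that in A1a, A2, A4 and A5 the metric is $G$-unstable, with coindex at least $l-1$.

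In A1a, A2 and A4 the blocks are irreducible and pairwise inequivalent, so $\mathcal B=\sym(\pg)^K$ and the proposition describes the whole Hessian. In A1a the second value has the sign of $8-2n$ and multiplicity $n(n-3)/2$. In A4 it has the sign of $8-N<0$ and multiplicity $l(l-1)/2>0$. This proves Table \ref{t1}, apart from A1b and the saddle assertion for $\sug(4)/\tg=\sog(6)/\tg$. Both are proved in \S\ref{so2n}.

\section{The remaining spaces}\label{rest}

For each space of Tables \ref{t2} and \ref{t3} not listed in Corollary \ref{small}, we show that the eigenvectors of \S\ref{crit} span $W$. The column $\mu$ then follows from Propositions \ref{symm} and \ref{ideal}, and the type follows from the sign of $\mu+2c-\frac12$. Every algebra in the column $\sg$ has Dynkin index one, so $\gamma(\sg)=h^\vee(\sg)/h^\vee(\ggo)$.

\subsection{Cases A6, A7, A8, B4, B10}\label{two}
There are two inequivalent irreducible summands, so $\dim W=1$. The embeddings factor through the symmetric subalgebras
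\begin{gather*}
\sg(\ug(pq)\oplus\ug(l)),\qquad\spg(n)\oplus\spg(2n-1),\qquad\sog(n)\oplus\sog(2n+2),\\
\sog(20)\oplus\sog(6),\qquad\sug(2)\oplus\sug(6),\qquad\sog(16),
\end{gather*}
and Proposition \ref{symm} applies. In A6 it gives $\mu+2c-\frac12=\frac{p^2+q^2-1}{pqN}>0$. In B4 it gives $\mu+2c-\frac12=0$, so $\gB$ is a saddle by Lemma \ref{canon}(i).

\subsection{Cases B1, B3, B5, B6, B14}\label{wall}
These are generalized Wallach spaces \cite[Table 1]{N}. Here $\pg$ is the sum of three inequivalent irreducible modules $\pg_i$, and each $\kg\oplus\pg_i$ is a symmetric subalgebra. Its dimension identifies it as $\sog(9)$, $\sog(10)\oplus\RR$, $\sug(8)$, $\sog(12)\oplus\sug(2)$ or $\sog(16)$, respectively. Being irreducible of dimension greater than $3$, $\pg_i$ lies in the largest simple ideal. So Proposition \ref{symm} applies to all three $I_{\pg_i}$, and these span $W$.

\subsection{Cases A9, B2, B9}\label{equiv}
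Here $\kg$ lies in the fixed algebra $\lgo=\ggo_2,\ 3\cdot\sug(3),\ \sug(9)$ of an automorphism $\tau$ of order three. As a $K$-module, $\lgo^\perp=U\otimes\RR^2$, where
$$
U=\RR^7,\qquad\RR^3\otimes\RR^3\otimes\RR^3,\qquad\Lambda^3\RR^9
$$
is absolutely irreducible and does not occur in $\lgo$.

There is a symmetric subalgebra $\hg=\sog(7),\ \spg(4),\ \sog(16)$ with $\hg=\kg\oplus(\hg\cap\lgo^\perp)$. This is clear for A9. For B2 and B9, take the fixed algebra of a Chevalley involution of $\ggo$ equal to $-1$ on a maximal torus of $\lgo$. It restricts to a Chevalley involution of $\lgo$, whose fixed algebra is $\kg$ after a conjugation in $\lgo$.

Counting dimensions, $\hg\cap\lgo^\perp=U\otimes\ell$ for a line $\ell\subset\RR^2$. Since $\tau$ commutes with $K$ and fixes no nonzero vector of $\lgo^\perp$, it rotates $\RR^2$ by $\pm2\pi/3$. Thus $\hg$, $\tau\hg$ and $\tau^2\hg$ give three distinct lines, whose projections span $\sym(\RR^2)=\sym(\lgo^\perp)^K$. Proposition \ref{symm} applies to each of them.

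In A9 and B9 the module $\lgo\cap\pg$ is zero or irreducible, so these projections span $W$. In B2 it is the sum of three $5$-dimensional irreducible modules, and the $i$-th ideal $\kg_i$ acts nontrivially only on the $i$-th of them. So we obtain a spanning set by adding the $\cas_{\kg_i}|_\pg$, to which Proposition \ref{ideal} applies.

\subsection{Cases A3, B7, B11, B12}\label{idl}
The isotropy summands are pairwise inequivalent, and there are as many of them as there are simple ideals $\kg_i$ of $\kg$. Proposition \ref{ideal} applies to the operators $P_i=\cas_{\kg_i}|_\pg$, so it suffices to see that these are linearly independent.

In A3a with $n\neq4$, in A3b and in B11 there are two summands $\pg_1,\pg_2$. Since $P_1+P_2=cI_\pg$, we only need $P_1$ not to be scalar. In A3, $\kg_i$ acts on $\pg_i$ by copies of its adjoint representation. So $P_1$ takes the values $\gamma(\kg_1)$ and $c-\gamma(\kg_2)$, which differ by Table \ref{t2}. In B11, $\kg_1=\sug(5)$ acts on one summand by copies of $\CC^5$ and on the other by copies of $\Lambda^2\CC^5$, whose Casimir constants are in the ratio $2:3$.

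In the other cases, each $P_i$ is a nonzero constant on $x$ summands and zero on the rest, and any two of these sets of summands have $y$ elements in common. We have $(x,y)=(4,2)$ in B7. We have $(x,y)=(3,2)$ in B12, and also in A3a with $n=4$, where $\kg=4\cdot\sug(2)$. The Gram matrix of the incidence vectors has $x$ on the diagonal and $y<x$ elsewhere, so it is positive definite, and the $P_i$ are independent.

Finally, the inequality $\mu+2c<\frac12$ reads $n^3-10n+4>0$ in A3a and $2n^3-5n-1>0$ in A3b. These hold for $n\geq3$ and $n\geq2$, respectively.

\subsection{Global maxima}
Consider A3a with $n\neq4$, A3b and B11. Since $\dim\pg_1=\dim\pg_2$, the manifold $\mca_1^G$ is the curve defined by $A=I_{\pg_1}-I_{\pg_2}$, and \eqref{S} has the form
$$
S_A(t)=\alpha_+e^{t}+\alpha_-e^{-t}-\tfrac14[\pg_1\pg_2\pg_2]e^{3t}-\tfrac14[\pg_1\pg_1\pg_2]e^{-3t}.
$$
The last two coefficients agree. In A3, this is because the flip of the two tensor factors exchanges $\pg_1$ and $\pg_2$. In B11, $\pg_1$ and $\pg_2$ are the parts of degrees $\pm1$ and $\pm2$ of a $\ZZ_5$-grading, so $[\pg_1\pg_1\pg_1]=[\pg_2\pg_2\pg_2]=0$. The equality then follows by summing \eqref{sum} over $\pg_1$ and over $\pg_2$.

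Now $S_A'(0)=0$ forces $\alpha_+=\alpha_-$, so $S_A(t)=\alpha\cosh t-\beta\cosh3t$ with $\beta\geq0$. By $G$-stability, $\alpha<9\beta$. Hence $S_A'(t)\leq(\alpha-9\beta)\sinh t<0$ for $t>0$. Thus $\gB$ is the global maximum, and it is the only critical point.

In A3a with $n=4$, $\RR^{16}$ is a real form of $\CC^2\otimes(\CC^2)^{\otimes3}$, and $(\CC^2)^{\otimes3}$ is symplectic. So $\kg\subsetneq\spg(1)\oplus\spg(4)\subsetneq\sog(16)$, and there is no global maximum by Lemma \ref{canon}(ii).

\section{Isotropy of maximal rank}\label{flags}

Let $\ggo$ be simply laced, let $h=h^\vee(\ggo)$, and assume that $\tg\subset\kg$. We normalize the roots by $(\alpha,\alpha)=2$, so that the Killing form induces $\frac1{2h}(\cdot,\cdot)$ on them. For a positive root $\alpha$, let $\sg_\alpha=\RR H_\alpha\oplus\pg_\alpha$ be the corresponding copy of $\sug(2)$, with $H_\alpha\in\tg$ a unit vector.

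On $\pg_\beta$, the operator $\cas(H_\alpha\otimes H_\alpha)$ is the scalar $\frac1{4h}(\alpha,\beta)^2$. The operator $\cas_{\sg_\alpha}$ is $\frac2h$, $\frac3{4h}$ or $0$ there, according as $|(\alpha,\beta)|$ is $2$, $1$ or $0$. Subtracting, we get for $\pg_\alpha\subset\pg$
\begin{equation}\label{root}
\left(T+\tfrac1h\right)I_{\pg_\alpha}=\tfrac1{2h}\sum_{\pg_\beta\subset\pg}(\alpha,\beta)^2I_{\pg_\beta}=2\cas(H_\alpha\otimes H_\alpha)|_\pg ,
\end{equation}
where $T$ is extended to $\sym(\pg)$ by the formula that defines it.

\subsection{Case A1b}\label{so2n}
Here $h=2n-2$ and $c=\frac1h$. The space $\sym(\pg)^K$ is the direct sum of $\mathcal B$ and the span of the operators
$$
D_{ij}=I_{\pg_{e_i+e_j}}-I_{\pg_{e_i-e_j}},\qquad i<j .
$$
Since $(e_i+e_j,\beta)^2-(e_i-e_j,\beta)^2=4(e_i,\beta)(e_j,\beta)$, formula \eqref{root} gives $TD_{ij}=\frac1hD_{ij}$. Combining this with Proposition \ref{block} for $\kappa=\frac12$, we find that \eqref{sign} takes the values
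$$
0,\quad\tfrac{2-n}{h},\quad\tfrac{4-n}{h},\qquad\text{with multiplicities}\qquad n-1,\quad\tfrac{n(n-3)}2,\quad\tfrac{n(n-1)}2 .
$$
This gives the coindex and the nullity in Table \ref{t1}. The null vector $E_1$ is the projection onto the orthogonal complement of $\hg=\sog(2)\oplus\sog(2n-2)$. So $\gB$ is a saddle by Lemma \ref{canon}(i), which recovers \cite[Theorem 1.5]{LW2}. The proof of Theorem \ref{main} is complete. \qed

\subsection{The spectra in cases B15 and B18}\label{spectra}
These spectra are not needed for the types. They are recorded in \cite{LL}, where B18 is done by computer, and they follow quickly from \eqref{root}.

In B18, let $r=\dim\tg$. The sum of the simple roots along any path in the Dynkin diagram is a root. By induction on the length of the path, a quadratic form vanishing on all roots is therefore zero. Consequently the $H_\alpha\otimes H_\alpha$ span $\sym(\tg)$, and the map $B\mapsto\cas(B)|_\pg$ is injective on $\sym(\tg)$. Its image contains $I_\pg$. By Proposition \ref{ideal} with $\ag=\RR H_\alpha$, this image gives $\mu=\frac16$ with multiplicity $\frac{r(r+1)}2-1$. By \eqref{root}, all the other eigenvalues are $-\frac1h$.

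In B15, the eight operators $P_i=\cas_{\kg_i}|_\pg$ are independent by the argument of \S\ref{idl}, with $(x,y)=(7,3)$. They give $\mu=\frac1{10}$ with multiplicity $7$. If $A=\sum a_\alpha I_{\pg_\alpha}$ is $K$-invariant, then $\sum a_\alpha H_\alpha\otimes H_\alpha$ is invariant under the Weyl group of $K$. So it is diagonal in the orthonormal basis $H_1,\dots,H_8$ given by the roots of $\kg$. Since $\cas(H_i\otimes H_i)|_\pg=\frac13P_i$, formula \eqref{root} shows that $(T+\frac1{30})A$ lies in the span of the $P_i$. There are $14$ summands, so the remaining eigenvalue is $-\frac1{30}$, with multiplicity $6$.

\begin{thebibliography}{SSW}

\bibitem[B]{Bss} A.~Besse, \emph{Einstein manifolds}, Ergeb. Math. Grenzgeb. (3) \textbf{10}, Springer, 1987.

\bibitem[D]{D} E.~B.~Dynkin, Semisimple subalgebras of semisimple Lie algebras, \emph{Amer. Math. Soc. Transl. Ser.~2} \textbf{6} (1957), 111--244.

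\bibitem[H]{H} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[IK]{IK} A.~P.~Isaev, S.~O.~Krivonos, Split Casimir operator for simple Lie algebras, solutions of Yang--Baxter equations and Vogel parameters, \emph{J. Math. Phys.} \textbf{62} (2021), 083503.

\bibitem[LL]{LL} E.~A.~Lauret, J.~Lauret, The stability of standard homogeneous Einstein manifolds, \emph{Math. Z.} \textbf{303} (2023); arXiv:2112.08469.

\bibitem[L]{L} J.~Lauret, On the stability of homogeneous Einstein manifolds, \emph{Asian J. Math.} \textbf{26} (2022); arXiv:2105.06336.

\bibitem[LW1]{LW1} J.~Lauret, C.~E.~Will, On the stability of homogeneous Einstein manifolds II, \emph{J. London Math. Soc.} \textbf{106} (2022); arXiv:2107.00354.

\bibitem[LW2]{LW2} J.~Lauret, C.~E.~Will, Homogeneous Einstein metrics and local maxima of the Hilbert action, \emph{J. Geom. Phys.} \textbf{178} (2022); arXiv:2111.07842.

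\bibitem[MP]{MP} A.~J.~Macfarlane, H.~Pfeiffer, Development of a unified tensor calculus for the exceptional Lie algebras, arXiv:math-ph/0212047.

\bibitem[N]{N} Yu.~G.~Nikonorov, Classification of generalized Wallach spaces, \emph{Geom. Dedicata} \textbf{181} (2016); arXiv:1411.3131.

\bibitem[O]{O} S.~Okubo, Quartic trace identity for exceptional Lie algebras, \emph{J. Math. Phys.} \textbf{20} (1979), 586--593.

\bibitem[S]{S} P.~Schwahn, The Lichnerowicz Laplacian on normal homogeneous spaces, \emph{J. Reine Angew. Math.} \textbf{814} (2024); arXiv:2304.10607.

\bibitem[SSW]{SSW} P.~Schwahn, U.~Semmelmann, G.~Weingart, Stability of the non-symmetric space $E_7/\mathrm{PSO}(8)$, \emph{Adv. Math.} \textbf{432} (2023); arXiv:2203.10138.

\bibitem[WZ1]{WZ1} M.~Y.~Wang, W.~Ziller, On normal homogeneous Einstein manifolds, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{18} (1985), 563--633.

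\bibitem[WZ2]{WZ2} M.~Y.~Wang, W.~Ziller, Existence and non-existence of homogeneous Einstein metrics, \emph{Invent. Math.} \textbf{84} (1986), 177--194.

\end{thebibliography}

\end{document}
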